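# EXTREMAL KÄHLER METRICS OF POINCARÉ TYPE NEAR THE CROSSINGS OF THE DIVISOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a simple normal crossing divisor in a compact Kähler manifold $X$. We prove that an extremal Poincaré type metric on $X\setminus D$ is asymptotic to a product along every component of $D$, with a rate of convergence that has an explicit loss near the crossings. This was known for smooth $D$. We also prove that some loss is unavoidable. When $K_X+D$ is ample, we construct constant scalar curvature Poincaré type metrics in all classes close to $2\pi c_1(K_X+D)$. Some of them approach two different products of cusps at the same crossing point.

## Introduction

Extremal Kähler metrics, those whose scalar curvature has a holomorphic gradient, were proposed by Calabi [Cal82] as preferred representatives of a Kähler class. On the complement of a divisor, one looks for them among complete metrics with cusps. Auvray [Auv14a] described their behaviour at infinity when the divisor is smooth. His description underlies later work on gluing [Sek18, Fen24], conical approximation [Aoi22] and uniqueness [Xu25]. This article treats divisors with crossings.

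Let $(X,\omega_X)$ be a compact connected Kähler manifold of dimension $m$, let $D=\sum_{j=1}^N D_j$ have simple normal crossings, and put $D_j^\circ=D_j\setminus\bigcup_{l\ne j}D_l$. We write $\Delta=\operatorname{tr}_\omega i\partial\bar\partial$ and $\mathbf s(\omega)=\operatorname{tr}_\omega\operatorname{Ric}(\omega)$. The cusp
$$\omega_c(z)=-i\partial\bar\partial\log(-\log|z|^2)$$
then has scalar curvature $-2$.

An *adapted chart* is a polydisc $\{|z^i|<\frac12\}$, relatively compact in a coordinate polydisc where $D=\{z^1\cdots z^k=0\}$. It carries the functions $\rho_i=-\log|z^i|^2$, $i\le k$, and the model metric $\sum_{l\le k}\omega_c(z^l)+\sum_{l>k}i\,dz^l\wedge d\bar z^l$. A tensor is $\mathcal O(f)$ if it and each of its covariant derivatives, for the model metric, are bounded by multiples of $f$.

**Definition 1.** A Kähler metric $\omega=\omega_X+i\partial\bar\partial\varphi$ on $X\setminus D$ is of *Poincaré type*, of class $[\omega_X]$, if in every adapted chart it is quasi-isometric to the model and $d\varphi=\mathcal O(1)$.

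This is the definition of [Auv14a]; the growth bound on $\varphi$ required there follows by integration. Our first result removes the smoothness assumption from [Auv14a, Theorem 3].

**Theorem 2.** *Let $\omega$ be an extremal Poincaré type metric of class $[\omega_X]$. For each $j$ there are $a_j,\delta>0$ and an extremal Poincaré type metric $\omega_j$ on $D_j^\circ$, of class $[\omega_X|_{D_j}]$, such that in every adapted chart where $D_j=\{z^1=0\}$,*
$$\omega=a_j\,\omega_c(z^1)+p^*\omega_j+\mathcal O\big(\rho_1^{-\delta}(\rho_2\cdots\rho_k)^{1/2}\big),\qquad p(z)=(z^2,\dots,z^m).\tag{1}$$
*More generally, an arbitrary Poincaré type metric has an expansion (1), with $\omega_j$ of Poincaré type, if and only if for some $\theta>0$, in these charts,*
$$\big(\nabla^{1,0}\mathbf s(\omega)\big)(\log\rho_1)=\mathcal O\big(\rho_1^{-\theta}(\rho_2\cdots\rho_k)^{1/2}\big).\tag{2}$$

One would like to delete the factor $(\rho_2\cdots\rho_k)^{1/2}$, which would extend Auvray's statement word for word. This is possible for negative Kähler–Einstein metrics, by Rochon and Zhang [RZ12]. We show that it is impossible in general, even if the rate is weakened to $o(1)$. The examples come from an existence theorem.

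**Theorem 3.** *If $K_X+D$ is ample, every Kähler class close enough to $2\pi c_1(K_X+D)$ contains a constant scalar curvature Poincaré type metric.*

Let $Y$ be $X$ or a connected component of an intersection of some $D_j$, and let $d=\dim Y$. The mean scalar curvature of Poincaré type metrics of class $[\omega_X|_Y]$ is [Auv13]
$$\bar{\mathbf s}_Y=-2\pi d\,\frac{c_1(K_X+D)\cdot[\omega_X]^{d-1}\cdot Y}{[\omega_X]^d\cdot Y}\qquad(\bar{\mathbf s}_Y=0\text{ if }d=0).$$

**Theorem 4.** *(i) Let $\omega$ be a constant scalar curvature Poincaré type metric. Suppose the error in (1) tends to $0$ as $z^1\to0$, uniformly in the other variables. Then every component $C$ of every $D_j\cap D_l$, $l\neq j$, satisfies*
$$\bar{\mathbf s}_X+\bar{\mathbf s}_C=\bar{\mathbf s}_{D_j}+\bar{\mathbf s}_{D_l}.\tag{3}$$
*(ii) Let $X=\mathbb P^1\times\mathbb P^1$, with fibre classes $H_1,H_2$, and let $D$ be the union of three general curves of bidegree $(1,1)$. For small $\epsilon\ne0$, the class $2\pi\big((1+\epsilon)H_1+(1-\epsilon)H_2\big)$ violates (3) and contains a constant scalar curvature Poincaré type metric $\omega$. For some $\kappa>1$, and with $a=2\frac{1-\epsilon^2}{1+\epsilon^2}$, at each crossing point*
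$$\omega=\begin{cases}a\,\omega_c(z^1)+2\,\omega_c(z^2)+o(1)&\text{as }\rho_2\to\infty,\ \rho_1\ge\rho_2^\kappa,\\[2pt] 2\,\omega_c(z^1)+a\,\omega_c(z^2)+o(1)&\text{as }\rho_1\to\infty,\ \rho_2\ge\rho_1^\kappa.\end{cases}$$

Products with compact constant scalar curvature manifolds give counterexamples in every dimension $m\ge2$. The error in (1) is also $\mathcal O(1)$, so the exponent $\frac12$ can be replaced by any positive number, at the cost of decreasing $\delta$. By Theorem 4, it cannot be replaced by $0$.

In the presence of crossings, Auvray obtained extremal metrics on the $D_j^\circ$ as subsequential limits [Auv14a, Theorem 4], and noted that the product behaviour was unclear [Auv14b, §3.2]. His proof for smooth $D$ uses Calabi's description of the space of extremal metrics and Fredholm theory on a cylinder, both of which need $D_j^\circ$ compact. We keep his fourth order equation and his integration by parts [Auv14a, Part 1], and replace these two tools by conservation laws. The use of Futaki invariants together with a spectral gap for $\bar\partial$ on vector fields comes from work of Phong and Sturm on the Kähler–Ricci flow [PS06].

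The following heuristic, which the proofs do not use, explains Theorem 4. Near a crossing in a surface, the two cusp coefficients $a,a'$ are the slopes of $-\varphi$ in the variables $\log\rho_1,\log\rho_2$. The Einstein condition fixes both. Constant scalar curvature fixes only $1/a+1/a'$, and this Hamilton–Jacobi equation has non-affine solutions. Accordingly, we prove Theorem 3 by the vanishing discount method of Hamilton–Jacobi theory [LPV87]. The necessary maximum principle comes from a domination of Green kernels, in the manner of Grunau and Sweers [GS97].

We do not determine the best $\delta$ or the behaviour between the two regions of Theorem 4. Nor do we decide whether (3) is sufficient for uniform convergence.

*Organisation of the article. —* Part 1 treats circle invariant metrics on a product. Part 2 proves Theorem 2, and deduces Theorem 4 from Theorem 3. Part 3 proves Theorem 3.

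*Conventions. —* Put $w^i=-\log z^i$. The *quasi-chart* centred at $q$ is the local biholomorphism from a small fixed ball given by
$$\zeta^i=\frac{w^i-w^i(q)}{\rho_i(q)}\quad(i\le k),\qquad \zeta^i=z^i-z^i(q)\quad(i>k).$$
There a Poincaré type metric is uniformly Euclidean with bounded derivatives, so local elliptic estimates are uniform. The norms $C^{r,\alpha}$ are suprema over the quasi-charts of a finite atlas. Poincaré type metrics are complete and of finite volume, and Stokes' theorem holds for integrable forms with integrable differential [Gaf54].

For a Kähler metric, $(\cdot\,|\,\cdot)$ is the pointwise Hermitian product, and
$$\Gamma(f,g)=(\nabla^{1,0}g)(f),\qquad \mathcal Df=\nabla^{0,1}\bar\partial f\simeq\bar\partial\nabla^{1,0}f,\qquad Pf=\Delta^2f+(i\partial\bar\partial f\,|\operatorname{Ric}).$$
The real operator $-P$ is the linearisation of $\mathbf s$, and the Lichnerowicz operator is $\mathbb L=\mathcal D^*\mathcal D=P+\Gamma(\mathbf s,\cdot)$.

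## 1. Convergence to a product: the model case

*Set-up and convergence theorem. —* Let $(Y,\omega_Y)$ be a compact connected Kähler manifold, $E$ a possibly empty simple normal crossing divisor, and $Y^\circ=Y\setminus E$. Put $\Lambda=\prod_l(-\log|\sigma_l|^2)\ge1$, where the $\sigma_l$ are small defining sections of the components of $E$. Since $\int^\infty\rho^{1/2}\rho^{-2}d\rho<\infty$, the function $\Lambda^{1/2}$ is integrable for Poincaré type metrics.

On $M=\{0<|z|<r\}\times Y^\circ$ we write $w=-\log z$, $\rho=w+\bar w$ and $t=\log\rho$.

**Theorem 1.1.** *Let $\Omega=\omega_Y+i\partial\bar\partial\Phi$ be a Kähler metric on $M$, quasi-isometric to the model, with $\Phi=\Phi(\rho,y)$ and $d\Phi=\mathcal O(1)$. Assume that $S=\mathbf s(\Omega)$ satisfies $(\nabla^{1,0}S)(t)=\mathcal O(\rho^{-\theta}\Lambda^{1/2})$ for some $\theta\in(0,\frac12]$. Then*
$$\Phi=-at+\psi+\mathcal O(\rho^{-\delta}\Lambda^{1/2}),$$
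*where $a,\delta>0$ and $\omega_Y+i\partial\bar\partial\psi$ is a Poincaré type metric on $Y^\circ$.*

The proof occupies the rest of this part.

*Two spectral gaps. —* Let $\mathfrak h$ be the space of holomorphic vector fields on $Y$ tangent to $E$. Let $\mathfrak h_0$ be the subspace annihilated by all holomorphic $1$-forms on $Y$. By Hodge theory, each $Z\in\mathfrak h_0$ equals $\nabla^{1,0}_{\omega_Y}h_0$ for a smooth complex function $h_0$ on $Y$.

**Lemma 1.2.** *For a Poincaré type metric on $Y^\circ$ and a complex function $f=\mathcal O(1)$ with mean $\langle f\rangle$, one has in $L^2$*
$$\|f-\langle f\rangle\|\le C\|\bar\partial f\|,\qquad \operatorname{dist}(\nabla^{1,0}f,\mathfrak h_0)\le C\|\bar\partial\nabla^{1,0}f\|.$$
*The constant is uniform over uniformly equivalent metrics.*

*Proof.* Let $g$ have compact support in a punctured disc, and write $w=\rho/2+i\vartheta$. For the measure $d\rho\,d\vartheta$, Hardy's inequality and integration by parts give
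$$\int|g_{\bar w}|^2\ge\frac14\int\frac{|g|^2}{\rho^2},\qquad \int\Big|g_{\bar w}+\frac g\rho\Big|^2=\int\Big|g_w-\frac g\rho\Big|^2+2\int\frac{|g|^2}{\rho^2}.$$
Thus $\|W\|\le2\|\bar\partial W\|$ for $\omega_c$, whether $W$ is the function $g$ or the vector field $\rho g\,\partial_w$. By completeness, the support may reach the puncture if $W$ and $\bar\partial W$ are $L^2$.

Now let $W$ be a function or a $(1,0)$ vector field on $Y^\circ$. In an adapted chart, apply this inequality with a cut-off to each component of $W$, in each cusp variable in turn. Summing over charts gives
$$\|W\|\le C\|\bar\partial W\|+C\|W\|_{L^2(K)}$$
for a fixed compact $K\subset Y^\circ$. Interior estimates and Rellich's theorem then imply $\operatorname{dist}(W,\ker\bar\partial)\le C\|\bar\partial W\|$. Laurent expansion identifies the two $L^2$ kernels with $\mathbb C$ and $\mathfrak h$.

Finally, let $W=\nabla^{1,0}f$ and let $\sigma$ be a holomorphic $1$-form. Stokes' theorem gives $\langle\sigma(W)\rangle=0$. For $Z\in\mathfrak h$, the constant $\sigma(Z)$ is therefore $O(\|Z-W\|)$. Hence $\operatorname{dist}(Z,\mathfrak h_0)\le C\|Z-W\|$. ∎

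*Moment coordinates. —* We use the classical reduction of $\Omega$ by the circle action, cf. [PP91]. Set
$$x=-\Phi_\rho,\qquad H=\Phi_{\rho\rho},\qquad v=x\rho=-\partial_t\Phi,\qquad s=-\log x,\qquad u=\Phi+v.$$
Since $H\asymp\rho^{-2}$ and $x\to0$ as $\rho\to\infty$, we have $v\asymp1$. So $s-t$ is bounded and $\partial_ts\asymp1$. We may therefore use $(s,y)\in[s_0,\infty)\times Y^\circ$ as coordinates for invariant functions, without changing the meaning of $\mathcal O$. From now on a dot denotes $\partial_s$, and derivatives along $Y$ are taken at fixed $s$.

Put $\omega_s=\omega_Y+i\partial\bar\partial u(s,\cdot)$. Differentiating the Legendre transform $u$ gives $u_x=\rho$, $u_{xx}=-1/H$ and $u_{i\bar j}=\Phi_{i\bar j}-\Phi_{\rho i}\Phi_{\rho\bar j}/H$. Hence
$$\dot u=-v,\qquad \Omega=b\,i\partial s\wedge\bar\partial s+\omega_s,\qquad b:=x^2/H=v+\dot v\asymp1.$$
The $\omega_s$ are of Poincaré type, with bounds uniform in $s$. An index $s$ marks their operators. We denote by $\mu=\mu_s$ their volume forms normalised to mass $1$, by $\langle\cdot\rangle$ the $\mu_s$-mean, and by $\|\cdot\|$ the $L^2(\mu_s)$ norm.

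Up to a constant, $\Omega$ integrates invariant functions against $dx\,\mu$. On such functions,
$$\Gamma(f,g)=b^{-1}\dot f\dot g+\Gamma_s(f,g),\qquad \Delta f=\Delta_sf+\mu^{-1}\partial_x(H\mu f_x).$$
The determinant of $\Omega$ in the coordinates $(w,y)$ is $H\det\omega_s$, so
$$S=\mathbf s(\omega_s)+\Delta_s\log b-\mu^{-1}\partial_x^2(H\mu).\tag{1.1}$$

Introduce the derivation $Tf=x\,\Gamma(\rho,f)=\dot f+\Gamma_s(v,f)$. We have $\dot\mu=-(\Delta_sv)\mu$ and $TS=v\,(\nabla^{1,0}S)(t)$. Therefore
$$\partial_s\langle f\rangle=\langle Tf\rangle,\qquad \langle|TS|\rangle\le Ce^{-\theta s}.\tag{1.2}$$
Finally, put $W=\nabla^{1,0}_{\omega_s}v$ and $\gamma=Tv=\dot v+|W|^2$.

**Lemma 1.3.** *One has $\mathcal Dx=0$, $\mathbb Lv=\overline{TS}$, and*
$$|\gamma+\dot\gamma|+|\bar\partial_Y\gamma|+|\dot W|+|\bar\partial_YW|\le C|\mathcal Dv|.\tag{1.3}$$

*Proof.* The fields $\nabla^{1,0}x=-\partial_w$ and $\nabla^{1,0}(xw)=-w\partial_w$ are holomorphic, the second being locally defined. So $\mathcal Dx=0$ and $P(xw)=-w\,\Gamma(S,x)$. The function $\Gamma(S,x)=-\partial_wS$ is real. Adding the conjugate equation gives $Pv=-\rho\,\Gamma(S,x)$, whence $\mathbb Lv=x\,\Gamma(S,\rho)=\overline{TS}$.

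For (1.3), apply $\bar\partial$ to $\nabla^{1,0}v=e^s\gamma\,\partial_w+W$, and use the quasi-isometry with the model, where $|\partial_w|\asymp e^{-s}$. ∎

*Conservation laws. —* For $Z=\nabla^{1,0}_{\omega_Y}h_0\in\mathfrak h_0$, the function $h=h_0+Zu$ is $\mathcal O(1)$ and satisfies
$$\nabla^{1,0}_{\omega_s}h=Z,\qquad Th=-Zv+Zv=0.$$
These *potentials* $h$ form a finite dimensional space containing the constants, and $\langle h\rangle$ does not depend on $s$.

**Lemma 1.4.** *For each potential $h$ there is a constant $c_h$ such that*
$$F_h:=(2-\partial_s)\langle h/b\rangle-2\langle Zv/b\rangle=c_h+O(e^{-\theta s}).$$
*In particular, $\langle1/b\rangle=1/a+O(e^{-\theta s})$ for some $a>0$.*

*Proof.* We have $h_x=Zv/x$ and $Hh_{xx}=-Z\log b$. Hence
$$\int_{Y^\circ}h\,\partial_x^2(H\mu)=\partial_x\big(\partial_x\langle hH\rangle-2\langle h_xH\rangle\big)+\langle h_{xx}H\rangle=\partial_x(xF_h)-\langle Z\log b\rangle.$$
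Also $\langle h\Delta_s\log b\rangle=-\langle Z\log b\rangle$. So (1.1) gives
$$\partial_x(xF_h)=\langle h\,\mathbf s(\omega_s)\rangle-\langle hS\rangle.$$

The first term is a Futaki invariant, cf. [Auv14b]. It is constant, because $T\mathbf s(\omega_s)=\overline{\mathbb L_sv}$ and $\mathcal D_sh=0$. The second term is a constant plus $O(x^\theta)$, by (1.2). Since $F_h$ is bounded, integration from $x=0$ proves the first claim.

For $h=1$, boundedness gives $\langle1/b\rangle=\int_s^\infty e^{2(s-s')}F_1(s')\,ds'$. This proves the second claim, as $b\asymp1$. ∎

*An energy inequality. —* Put
$$\mathcal E(s)=\|\mathcal Dv\|,\qquad \mathcal Q(s)=\|v-a\|+\|\dot v\|+\|W\|.$$
Both functions are bounded.

**Lemma 1.5.** *For every smooth $\chi(s)\ge0$ with compact support in $(s_0,\infty)$,*
$$\int\chi\,\mathcal E^2\,ds\le C\int(|\dot\chi|+|\ddot\chi|)(\mathcal E^2+\mathcal Q^2)\,ds+C\int(\chi+|\dot\chi|)e^{-\theta s}\,ds.$$

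*Proof.* We test $\mathbb Lv$ against $f=\chi\,(v^2-a^2)/x$. The term $v^2/x=x\rho^2$ is Auvray's test function; subtracting $a^2/x$ makes the cut-off errors quadratic. By Lemma 1.3 and (1.2),
$$\Big|\int(\mathcal Dv\,|\,\mathcal Df)\,dx\,\mu\Big|\le C\int\chi e^{-\theta s}ds.$$
Since $\mathcal Dx=0$,
$$x\,\mathcal Df=2\chi\big(v\,\mathcal Dv+x^2\,\bar\partial\rho\otimes\bar\partial\rho-a^2x^{-2}\,\bar\partial x\otimes\bar\partial x\big)+O\big((|\dot\chi|+|\ddot\chi|)(|v-a|+|dv|)\big).$$
We pair this with $\mathcal Dv$ and integrate against $ds\,\mu$. The first term contributes at least $c\int\chi\mathcal E^2$, and the remainder has the required size. Two terms are left.

As $\rho$ is pluriharmonic,
$$x^2(\mathcal Dv\,|\,\bar\partial\rho\otimes\bar\partial\rho)=x^2\,\Gamma(\rho,\Gamma(\rho,v))=T(\gamma+v).$$
By (1.2), the second term thus contributes $-2\int\dot\chi\,(\langle\gamma+v\rangle-a)\,ds$. Now $\gamma+v=b+|W|^2$, so by Lemma 1.4,
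$$\langle\gamma+v\rangle-a=\|W\|^2+\Big\langle\frac{(b-a)^2}b\Big\rangle+a-a^2\Big\langle\frac1b\Big\rangle=O(\mathcal Q^2+e^{-\theta s}).$$

For the third term, let $A(x)=\langle(\mathcal Dv\,|\,\bar\partial x\otimes\bar\partial x)\rangle$. Every function $g(x)$ satisfies $\mathcal Dg=g''\,\bar\partial x\otimes\bar\partial x$. Testing $\mathbb Lv$ against such functions gives $A''=\langle\mathbb Lv\rangle=O(x^\theta)$. Since $A=O(x^2)$, it follows that $A=O(x^{2+\theta})$. The contribution is $O(\int\chi e^{-\theta s}ds)$. ∎

*Coercivity. —* The energy $\mathcal E$ does not detect motion along holomorphic vector fields of $Y$. The conservation laws control this motion.

**Lemma 1.6.** *One has $\|W\|+\|b-a\|\le C(\mathcal E+e^{-\theta s})$.*

*Proof.* We first prove convergence without a rate. Lemma 1.5, with cut-offs of longer and longer intervals, gives $\int\mathcal E^2ds<\infty$. Consider a $C^\infty_{\rm loc}$ limit on $\mathbb R\times Y^\circ$ of translates of $(v,\omega_s)$ by $s_n\to\infty$. By (1.3), the limit satisfies $\gamma+\dot\gamma=0$ and $\dot W=0$.

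As $\gamma$ is bounded, it vanishes. So $\dot v=-|W|^2_{\omega_s}$, where $W$ is independent of $s$ and the $\omega_s$ are uniformly equivalent. As $v$ is bounded, $W=0$. Thus $v=b$ is constant, and it equals $a$ by Lemma 1.4 and dominated convergence.

Hence $v\to a$ in $C^\infty_{\rm loc}$. By dominated convergence again, $\|W\|\to0$, and $c_h=0$ whenever $\langle h\rangle=0$.

Now fix $s$. Let $Z$ be the orthogonal projection of $W$ on $\mathfrak h_0$, and let $h$ be its potential of mean zero. Finite dimensionality gives
$$\sup|h|\le C\|W\|,\qquad |F_h(s)|\le C\|W\|e^{-\theta s}.$$
Lemma 1.2 and (1.3) give
$$\|W-Z\|+\|v-\langle v\rangle-h\|+\|\gamma-\langle\gamma\rangle\|\le C\mathcal E.\tag{1.4}$$
Put $\mathcal R=\mathcal E+\|W\|^2$. We estimate the three terms of $F_h$, using $b=v+\gamma-|W|^2$.

- By (1.4), $b-\langle b\rangle=\bar h+r$ with $\langle|r|\rangle\le C\mathcal R$. Therefore
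$$\operatorname{Re}\langle h/b\rangle=-\operatorname{Re}\Big\langle\frac{h(\bar h+r)}{b\langle b\rangle}\Big\rangle\le C\|W\|\mathcal R.$$
- We have $Tb=\gamma+\dot\gamma+\Gamma_s(v,\gamma)-T|W|^2$. Since $\dot\omega_s$ and $\nabla W$ are bounded, $\big|T|W|^2\big|\le C(|\dot W|+|W|^2)$. So (1.3) gives
$$|\partial_s\langle h/b\rangle|=|\langle h\,T(1/b)\rangle|\le C\|W\|\mathcal R.$$
- By (1.4), $\operatorname{Re}\langle Zv/b\rangle\ge\langle|W|^2/b\rangle-C\|W\|\mathcal E$.

Together these yield
$$\|W\|^2\le C\|W\|\big(\mathcal E+\|W\|^2+e^{-\theta s}\big).$$
Since $\|W\|\to0$, the bound on $\|W\|$ follows for large $s$, and then for all $s$ after enlarging $C$.

Finally, $\|b-\langle b\rangle\|\le C(\|W\|+\mathcal E)$ by Lemma 1.2, and $|\langle1/b\rangle-1/\langle b\rangle|\le C\|b-\langle b\rangle\|$. Lemma 1.4 now bounds $\|b-a\|$. ∎

*End of proof of Theorem 1.1. —* Solving $(\partial_s+1)(v-a)=b-a$ and applying Lemma 1.6, we get
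$$\mathcal Q(s)\le C\Big(\mathcal E(s)+\int_{s_0}^se^{s'-s}\mathcal E(s')\,ds'+e^{-\theta s}\Big).$$
For $0<\delta\le\theta/4$, let $\chi_L=e^{2\delta s}/(1+e^{4\delta(s-L)})$. Then $|\dot\chi_L|\le2\delta\chi_L$ and $|\ddot\chi_L|\le4\delta^2\chi_L$. By Cauchy–Schwarz and Fubini,
$$\int\chi_L\mathcal Q^2\le C\int\chi_L\mathcal E^2+C.$$
Since $\chi_L$ decays exponentially, Lemma 1.5 applies to it after a fixed cut-off near $s_0$. This gives
$$\int\chi_L\mathcal E^2\le C\delta\int\chi_L\mathcal E^2+C,$$
with $C$ independent of $\delta$ and $L$. Choose $\delta$ with $C\delta\le\frac12$, and let $L\to\infty$. We obtain $\int e^{2\delta s}\|v-a\|^2ds<\infty$.

A quasi-chart of $Y^\circ$ centred at $y$ is at most $C\Lambda(y)$-to-one. The invariant function $v-a$ therefore has $L^2$ norm $O(\rho^{-\delta}\Lambda^{1/2})$ in the quasi-charts of $M$. Interior estimates for $\mathbb L(v-a)=\overline{TS}$ give $v-a=\mathcal O(\rho^{-\delta}\Lambda^{1/2})$.

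Integrating $\partial_t(\Phi+at)=a-v$ produces $\psi$ and the expansion. The uniform bounds on $d\Phi$ and $\Omega$ pass to the limit, so $\omega_Y+i\partial\bar\partial\psi$ is of Poincaré type. ∎

## 2. Extremal metrics on the complement of a normal crossing divisor

### 2.1. Reduction to the model

Let $Y$ be a connected component of $\bigcap_{j\in I}D_j$, and put $Y^\circ=Y\setminus\bigcup_{l\notin I}D_l$. An adapted chart $(z_I,y)$ centred on $Y$ identifies an open set of $X\setminus D$ with an open set of $\{0<|z|<\frac12\}^I\times Y^\circ$. Write $\epsilon_I=\sum_{j\in I}\rho_j^{-1}$, and let $p$ be the projection to $Y^\circ$. Every smooth form $\beta$ on $X$ equals $p^*(\beta|_Y)+\mathcal O(\epsilon_I)$.

**Lemma 2.1.** *Suppose $df=\mathcal O(1)$ on $X\setminus D$. There is a function $f^Y$ on the model, defined for small $z_I$ and invariant under the rotations of $z_I$, such that $f=f^Y+\mathcal O(\epsilon_I)$ in all these charts. The constants are bounded linearly by $C^r$ norms of $df$.*

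*Proof.* Two identifications differ by a holomorphic map which:

- multiplies each $z^j$, $j\in I$, by a non-vanishing function;
- multiplies each other cusp coordinate by $1+O(|z_I|)$;
- adds $O(|z_I|)$ to the remaining coordinates.

In quasi-charts this map is within $O(\epsilon_I)$ of the identity, at every order by Cauchy's estimates. The same holds for the rotations of $z_I$. Composition with these maps changes a function with $\mathcal O(1)$ differential by $\mathcal O(\epsilon_I)$.

It therefore suffices to average $f$ over rotations in each chart of a finite cover, and to patch the averages by a smooth partition of unity on $Y$. ∎

*Proof of Theorem 2. —* Assume (2), with $\theta\le\frac12$ without loss of generality. Take $Y=D_j$, $\Phi=\varphi^Y$ and $\Omega=\omega_X|_Y+i\partial\bar\partial\Phi$. Then $\omega-\Omega=\mathcal O(\rho_1^{-1})$. So $\Omega$ satisfies the hypotheses of Theorem 1.1 for small $r$, and (1) follows.

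Conversely, the left side of (2) vanishes for the product $a_j\omega_c(z^1)+p^*\omega_j$. Hence (1) implies (2).

If $\omega$ is extremal, $K=\nabla^{1,0}\mathbf s(\omega)$ is holomorphic and bounded. The function $K(z^1)/z^1$ is then holomorphic off $D$ and $O(\rho_1)$, so it extends across $D$. Thus
$$K(\log\rho_1)=-\frac{K(z^1)}{z^1\rho_1}=\mathcal O(\rho_1^{-1}),$$
and (2) holds. By (1), $\nabla^{1,0}\mathbf s(\omega_j)$ is the locally uniform limit, as $z^1\to0$, of the components of $K$ along $z^2,\dots,z^m$. It is therefore holomorphic. ∎

### 2.2. A numerical constraint at the crossings

Fix an adapted chart. Let $Y_0=X$, and let $Y_i$ be the connected component of an intersection of components of $D$ that is given in the chart by $z^1=\dots=z^i=0$.

**Corollary 2.2.** *If $\omega$ is extremal, there are $a^{(1)},\dots,a^{(k)},\delta>0$ and an extremal Poincaré type metric $\omega^{(k)}$ on $Y_k^\circ$ such that*
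$$\omega=\sum_{i=1}^ka^{(i)}\omega_c(z^i)+p^*\omega^{(k)}+\mathcal O\Big(\sum_{i=1}^k\rho_i^{-\delta}(\rho_{i+1}\cdots\rho_k)^{1/2}\Big).$$
*If $\mathbf s(\omega)$ is constant, then $2/a^{(i)}=\bar{\mathbf s}_{Y_i}-\bar{\mathbf s}_{Y_{i-1}}$.*

*Proof.* Apply Theorem 2 successively on $Y_0,\dots,Y_{k-1}$. By (1), $\mathbf s(\omega)\to\mathbf s(\omega_j)-2/a_j$ as $z^1\to0$. So constant scalar curvature is inherited at each step, and the formula follows. ∎

*Proof of Theorem 4. —* (i) Work at a general point of $C$, with $D_j=\{z^1=0\}$ and $D_l=\{z^2=0\}$. Apply Corollary 2.2 with the two coordinates exchanged. As $\rho_1\to\infty$ with $\rho_2\ge\rho_1^\kappa$, $\kappa$ large, the restriction of $\omega$ to the $z^1$ direction is asymptotic to $a'\omega_c(z^1)$, where $2/a'=\bar{\mathbf s}_C-\bar{\mathbf s}_{D_l}$. Uniform convergence in (1) forces $a'=a_j$. Since $2/a_j=\bar{\mathbf s}_{D_j}-\bar{\mathbf s}_X$, this is (3).

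(ii) Here $K_X+D=H_1+H_2$ is ample, so Theorem 3 provides $\omega$. We compute
$$\bar{\mathbf s}_X=-\frac2{1-\epsilon^2},\qquad\bar{\mathbf s}_{D_j}=-1,\qquad\bar{\mathbf s}_C=0.$$
For either ordering of the coordinates, Corollary 2.2 gives $a^{(1)}=2\frac{1-\epsilon^2}{1+\epsilon^2}$ and $a^{(2)}=2$. ∎

**Remark 2.3.** In this example, $\varphi+a\log\rho_1+a\log\rho_2$ is unbounded near a crossing. The boundedness statement recalled in [Auv14a, §3.1] must therefore be read away from the crossings. Only a weaker bound is used in the normal crossing part of that paper.

## 3. Constant scalar curvature metrics near the log canonical class

We assume that $K_X+D$ is ample and $[\omega_X]=2\pi c_1(K_X+D)$. We also assume $m\ge2$, since for curves it suffices to rescale the hyperbolic metric. Choose defining sections $\sigma_j$ of the $D_j$, and Hermitian metrics, such that $\tau_j=\log(-\log|\sigma_j|^2)\ge0$.

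### 3.1. Dilations and the Kähler–Einstein metric

Suppose $D_j=\{z^1=0\}$. In a quasi-chart, consider the real holomorphic vector field
$$\Xi=2\operatorname{Re}\big[(\zeta^1+\tfrac12)\partial_{\zeta^1}\big].$$
It preserves the model metric, and acts as $\rho_1\partial_{\rho_1}$ on functions invariant under the rotations of $z^1$.

Patch the fields $\rho_1\partial_{\rho_1}$ by a smooth partition of unity on $X$, taking $0$ in charts that miss $D_j$. This gives a global field $\xi_j=\mathcal O(1)$. By Lemma 2.1 and its proof,
$$\xi_jf=\Xi f+\mathcal O(e^{-\tau_j}),\qquad \mathcal L_\Xi\beta=\mathcal O(e^{-\tau_j}),\tag{3.1}$$
when $df=\mathcal O(1)$ and $\beta$ is smooth on $X$. The constants are linear in norms of $df$ and $\beta$. Directly, $\Xi\tau_l=\delta_{jl}+\mathcal O(e^{-\tau_j})$.

We use two classical results.

- For a Poincaré type metric and $\nu>0$, the operator $\nu-\Delta:C^{r+2,\alpha}\to C^{r,\alpha}$ is an isomorphism. Its inverse $G_\nu$ is symmetric and preserves non-negativity [CY80, Kob84].
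- There is a Poincaré type metric $\omega_0=\omega_X+i\partial\bar\partial(u_0-2\sum\tau_l)$, with $u_0=\mathcal O(1)$ and $\operatorname{Ric}(\omega_0)=-\omega_0$. It solves $\omega_0^m=e^{u_0-2\sum\tau_l}\prod|\sigma_l|^{-2}dV$ for a smooth volume form $dV$ on $X$ [Kob84, TY87].

We recall why $\omega_0$ has the uniform asymptotics of [RZ12]. Differentiating its equation along $\Xi$ gives $(1-\Delta_0)\xi_ju_0=\mathcal O(e^{-\tau_j})$. For small $\delta_0\in(0,1]$ we have $(1-\Delta_0)e^{-\delta_0\tau_j}\ge\frac12e^{-\delta_0\tau_j}$. The positivity of $G_1$ and Schauder estimates then give $\xi_ju_0=\mathcal O(e^{-\delta_0\tau_j})$.

Integrating in $\log\rho_1$ yields a limit on $D_j^\circ$, which is a Kähler–Einstein metric of the same form. By iteration, near each $Y$ as in §2.1,
$$\omega_0=2\sum_{j\in I}\omega_c(z^j)+p^*\omega_{0,Y}+\mathcal O\Big(\sum_{j\in I}e^{-\delta_0\tau_j}\Big),\tag{3.2}$$
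with $\omega_{0,Y}$ of Poincaré type. Since $P_{\omega_0}=\Delta_0^2-\Delta_0$, we get in particular
$$\mathcal L_\Xi\omega_0=\mathcal O(e^{-\delta_0\tau_j}),\qquad P_{\omega_0}\tau_j=\tfrac12+\mathcal O(e^{-\delta_0\tau_j}).\tag{3.3}$$

### 3.2. A maximum principle for a fourth order operator

In this section $\omega$ is a Poincaré type metric with $\|\omega-\omega_0\|_{C^4}$ small, and the constants do not depend on $\omega$. Put
$$\mathcal G=G_{1/2}G_1=2(G_{1/2}-G_1).$$

**Lemma 3.1.** *Let $R$ be a differential operator of order at most $2$ with coefficients in $C^2$. Then for $0\le f\in C^{2,\alpha}$,*
$$|\mathcal GRf|\le C\|R\|_{C^2}\,G_{1/2}f.$$

*Proof.* It suffices to prove that, for $0\le\psi\in C_c^\infty(X\setminus D)$,
$$|\nabla^r\mathcal G\psi|\le C\,G_{1/2}\psi\qquad(r=0,1,2).\tag{3.4}$$
Indeed, we then have $|\int\psi\,\mathcal GRf|=|\int f\,R^*\mathcal G\psi|\le C\|R\|_{C^2}\int\psi\,G_{1/2}f$ for all such $\psi$.

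We prove (3.4) at the centre of a quasi-chart, rescaled to the ball $B_2$. For $\nu\in\{\frac12,1\}$, let $g_\nu$ be the Dirichlet Green function of $\nu-\Delta$ on $B_2$, and write
$$G_\nu\psi=\int_{B_1}g_\nu(\cdot,\zeta')\psi(\zeta')+h_\nu.$$
Then $h_\nu\ge0$ by the maximum principle, and $(\nu-\Delta)h_\nu=0$ on $B_1$. Harnack's inequality and interior estimates give
$$|\nabla^rh_\nu(0)|\le Ch_\nu(0)\le C\,G_{1/2}\psi(0).$$

Put $d=|\zeta-\zeta'|$. The usual bounds are $g_\nu\le Cd^{2-2m}$ and $|\nabla g_\nu|\le Cd^{1-2m}$, with $g_\nu\ge cd^{2-2m}$ on $B_1\times B_1$. The difference $\tilde g=g_{1/2}-g_1$ is half the composition of the two kernels. As $2m>3$, this gives $|\nabla\tilde g|\le Cd^{3-2m}$.

Apply Schauder estimates on a ball of radius $d/4$ to the equation $\Delta\tilde g=\frac12g_{1/2}-g_1$, after subtracting a constant from $\tilde g$. We get $|\nabla^2\tilde g|\le Cd^{2-2m}$. We may therefore differentiate twice under the integral, and $|\nabla^r\tilde g(0,\zeta')|\le Cg_{1/2}(0,\zeta')$ on $B_1$. This proves (3.4). ∎

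**Proposition 3.2.** *There is $\epsilon_0>0$ such that the following holds when $\|\omega-\omega_0\|_{C^4}\le\epsilon_0$ and $0<\lambda\le\epsilon_0$.*

*(i) If $f\in C^{4,\alpha}$ and $\mathcal G(P_\omega+\lambda)f\ge0$ on $\{f<0\}$, then $f\ge0$.*

*(ii) The operator $P_\omega+\lambda:C^{4,\alpha}\to C^{0,\alpha}$ is an isomorphism.*

*Proof.* Write $P_\omega=\Delta^2-\Delta+R$, where $Rf=(i\partial\bar\partial f\,|\operatorname{Ric}(\omega)+\omega)$ and $\|R\|_{C^2}\le C\epsilon_0$. Since $\mathcal G(\Delta^2-\Delta)=1-\frac12G_{1/2}$,
$$f=\mathcal Tf+\mathcal G(P_\omega+\lambda)f,\qquad \mathcal T:=\tfrac12G_{1/2}-\mathcal G(R+\lambda).$$
By Lemma 3.1, $\mathcal T$ preserves non-negativity if $\epsilon_0$ is small. Moreover $\mathcal T1=1-2\lambda$.

In (i) we thus have $f\ge(1-2\lambda)\inf f$ on $\{f<0\}$. This is impossible if $\inf f<0$.

The same identity gives $\lambda\|f\|_\infty\le\|(P_\omega+\lambda)f\|_\infty$, and this remains true with $\sigma R$ in place of $R$, for $0\le\sigma\le1$. For $\sigma=0$ and $\lambda\le\frac14$, the operator factors as $(\nu_1-\Delta)(\nu_2-\Delta)$ with $\nu_1,\nu_2>0$, so it is invertible. Schauder estimates and the continuity method give (ii). ∎

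### 3.3. A gradient estimate independent of the discount

Fix a finite dimensional normed space of smooth closed real $(1,1)$-forms representing $H^{1,1}(X,\mathbb R)$. For $\beta$ in this space and $0<\lambda\le1$, consider the equation
$$\mathbf s(\omega)-\mathbf s(\omega_0)=\lambda\varphi,\qquad\omega=\omega_0+\beta+i\partial\bar\partial\varphi,\qquad\varphi\in C^{4,\alpha}.\tag{3.5}$$
Put $\mathsf N=\|d\varphi\|_{C^{3,\alpha}}$, and assume that $\mathsf N$ and $|\beta|$ are small.

Solutions are smooth by elliptic regularity. Let $\mathbf s'_\omega$ be the differential of $\mathbf s$ at $\omega$. Differentiating (3.5) along a local real holomorphic field $V$ gives
$$(P_\omega+\lambda)V\varphi=(\mathbf s'_\omega-\mathbf s'_{\omega_0})(\mathcal L_V\omega_0)+\mathbf s'_\omega(\mathcal L_V\beta).$$
Take for $V$ the coordinate fields of the quasi-charts. Schauder estimates give inductively
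$$\|d\varphi\|_{C^r}\le C_r(\mathsf N+|\beta|)\quad\text{for all }r.\tag{3.6}$$
Next take $V=\Xi$. By (3.1), (3.3) and (3.6),
$$|(P_\omega+\lambda)\xi_j\varphi|\le C(\mathsf N+|\beta|)\,e^{-\delta_0\tau_j}.\tag{3.7}$$
None of these constants depends on $\lambda$.

**Proposition 3.3.** *There are $\epsilon_1>0$ and $C_1\ge1$ such that every solution of (3.5) with $\lambda,\mathsf N,|\beta|\le\epsilon_1$ satisfies $\mathsf N\le C_1|\beta|$.*

*Proof.* Otherwise there are solutions $\varphi_n$ for which $\lambda_n$, $\mathsf N_n$ and $|\beta_n|/\mathsf N_n$ tend to $0$. Put $f_n=\varphi_n/\mathsf N_n$, and let $P_n$ be the operator $P$ of the $n$-th metric. By (3.6), $df_n=\mathcal O(1)$ uniformly. By (3.5),
$$(P_{\omega_0}+\lambda_n)f_n\to0\quad\text{uniformly}.\tag{3.8}$$

We prove the following statement by induction on the subset $I\subset\{1,\dots,N\}$:

> $(H_I)$ For every $A$, $df_n\to0$ uniformly on $U_{I,A}=\{\tau_l\le A\text{ for all }l\notin I\}$.

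For the full set $I$, interpolation then gives $\|df_n\|_{C^{3,\alpha}}\to0$. This is a contradiction, since that norm equals $1$. So fix $I$, and assume $(H_{I'})$ for all $I'\subsetneq I$.

*Step 1: for $j\in I$, $\xi_jf_n\to0$ uniformly on $U_{I,A}$.*

Choose $C_0$ with $|\xi_jf_n|\le C_0$. Let $\Theta(y)=e^y/(1+e^y)$, so that $|\Theta^{(r)}|\le C_r\Theta'$ for $r\ge1$ and $\Theta'\le\min(1,e^y)$. For $0<\epsilon<1$ and $l\notin I$, put
$$\ell_l=\delta(2\tau_l-\tau_j)+\log\epsilon.$$
By the chain rule,
$$P_n\Theta(\ell_l)=\Theta'(\ell_l)\big(P_n\ell_l+O(\delta^2)\big),\qquad P_n(-e^{-\delta\tau_j})=e^{-\delta\tau_j}\big(\delta P_n\tau_j+O(\delta^2)\big).$$
By (3.3), each $P_n\tau_i$ equals $\frac12+O(e^{-\delta_0\tau_i})+o(1)$, uniformly as $n\to\infty$.

Fix $\delta\le\delta_0/2$ small, and then $A_0$ large. For large $n$, the function $P_n\Theta(\ell_l)$ is non-negative where $\tau_l,\tau_j\ge A_0$. It is $O(\epsilon e^{-\delta\tau_j})$ where $\tau_l\le A_0$, and bounded where $\tau_j\le A_0$. Thus, with $C$ independent of $\epsilon$ and $n$,
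$$P_n\Theta(\ell_l)\ge-C\epsilon e^{-\delta\tau_j}-Ce^{-2\delta\tau_j},\qquad P_n(-e^{-\delta\tau_j})\ge\tfrac\delta4e^{-\delta\tau_j}-Ce^{-2\delta\tau_j}.$$

Take $C_2$ large and independent of $\epsilon$, and define the bounded positive barrier
$$B=2C_0\sum_{l\notin I}\Theta(\ell_l)+C_2\,\epsilon\,(2-e^{-\delta\tau_j}).$$
By (3.7),
$$(P_n+\lambda_n)(B\pm\xi_jf_n)\ge\epsilon e^{-\delta\tau_j}-Ce^{-2\delta\tau_j}.$$
As $\delta$ is small, $|\Delta e^{-c\tau_j}|\le\frac14e^{-c\tau_j}$ for $c\in\{\delta,2\delta\}$. The positivity of the $G_\nu$ then gives $\mathcal Ge^{-c\tau_j}\asymp e^{-c\tau_j}$. Hence there is $A_\epsilon$, independent of $n$, such that
$$\mathcal G(P_n+\lambda_n)(B\pm\xi_jf_n)\ge0\quad\text{on }\{\tau_j\ge A_\epsilon\}.$$

On $\{\tau_j\le A_\epsilon\}$ we have $B\ge|\xi_jf_n|$ for large $n$. Indeed, $B\ge C_0$ wherever some $\ell_l\ge0$. The rest of this set lies in some $U_{I\setminus\{j\},A'}$, where $\xi_jf_n\to0$ uniformly by induction, while $B\ge C_2\epsilon$.

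Proposition 3.2(i) now gives $|\xi_jf_n|\le B$ everywhere, for large $n$. On $U_{I,A}$ we have $B\le C(A)\epsilon$. As $\epsilon$ is arbitrary, Step 1 follows.

*Step 2: proof of $(H_I)$.*

Suppose that $|df_n|(q_n)\ge c>0$ along a subsequence, with $q_n\in U_{I,A}$. By induction, $\tau_j(q_n)\to\infty$ for all $j\in I$. We may assume that $q_n$ converges to a point of $Y^\circ$, where $Y$ is a component of $\bigcap_{j\in I}D_j$. If $I=\varnothing$, then $Y=X$.

View $f_n^Y-f_n(q_n)$ as a function of $(\log\rho_j)_{j\in I}$ and $y$, and translate the first variables by their values at $q_n$. A subsequence converges in $C^\infty_{\rm loc}(\mathbb R^I\times Y^\circ)$ to a non-constant function $f$ with $df=\mathcal O(1)$. By Step 1, $f$ depends only on $y$.

By (3.8), the functions $\lambda_nf_n$ are bounded, and their differentials tend to $0$. So (3.2) and (3.8) give
$$\Delta_Y^2f-\Delta_Yf=\text{constant},$$
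where $\Delta_Y$ is the Laplacian of $\omega_{0,Y}$. Integration over $Y^\circ$ shows that the constant is $0$. The injectivity of $1-\Delta_Y$ gives $\Delta_Yf=0$. Finally $f\in L^2$, since it grows at most linearly in the $\tau_l$. Integrating by parts gives $df=0$, a contradiction. ∎

### 3.4. End of proof of Theorem 3

Decrease $\epsilon_1$ so that, by (3.6), Proposition 3.2 applies to all the solutions considered in Proposition 3.3. Fix $|\beta|\le\epsilon_1/(2C_1)$ and $0<\lambda\le\epsilon_1$.

Consider the set of $\sigma\in[0,1]$ for which (3.5), with $\sigma\beta$ in place of $\beta$, has a solution with $\mathsf N\le\epsilon_1$. It contains $0$. By Proposition 3.3, such a solution has $\mathsf N\le\epsilon_1/2$. So the set is open, by Proposition 3.2(ii) and the implicit function theorem. It is closed by Ascoli's theorem on compact subsets, using (3.6) and the bound $|\varphi|\le C/\lambda$ given by the equation.

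Thus (3.5) has solutions $\varphi_\lambda$ with $d\varphi_\lambda=\mathcal O(1)$ uniformly in $\lambda$, and the corresponding metrics $\omega_\lambda$ are uniformly equivalent to $\omega_0$. Fix a point $q_0$. Along a sequence $\lambda\to0$, the functions $\varphi_\lambda-\varphi_\lambda(q_0)$ converge in $C^\infty_{\rm loc}$ to some $\varphi$ with $d\varphi=\mathcal O(1)$.

The metric $\omega_0+\beta+i\partial\bar\partial\varphi$ is of Poincaré type, of class $2\pi c_1(K_X+D)+[\beta]$. Its scalar curvature is constant, because $d\mathbf s(\omega_\lambda)=\lambda\,d\varphi_\lambda\to0$. ∎
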